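\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title[Splitting of aCM bundles on the double plane]{A short proof of the splitting of aCM bundles of rank two on the double plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

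\begin{abstract}
Ballico, Huh, Malaspina and Pons-Llopis proved that aCM vector bundles of rank two on the double plane split. We give a short proof, valid over every field, which uses only Horrocks' theorem on $\PP^2$ and the fact that anticommuting square-zero matrices have a common null vector. The same argument extends the theorem to rank three and recovers the classification of aCM sheaves of rank one. It also shows that all aCM sheaves on the double plane are layered, which corrects a statement of those authors in rank $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Horrocks \cite{Ho}, the only vector bundles on a projective space with vanishing intermediate cohomology are the direct sums of line bundles. On other projective schemes the sheaves with this vanishing, called \emph{arithmetically Cohen-Macaulay} (aCM), form a larger class, and one wants to know how small the rank of a non-split aCM bundle can be. For smooth quadrics the answer comes from the work of Kn\"orrer \cite{Kn}, and Buchweitz, Eisenbud and Herzog explained it in \cite{BEH} by means of Clifford algebras. Spinor sheaves on reduced singular quadrics were constructed by Addington in \cite{Ad}, and aCM sheaves of rank two on a union of two hyperplanes were studied in \cite{BHP}.

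The non-reduced quadric surface is the double plane $X=\{w^2=0\}\subset\PP^3$, supported on the plane $H=\{w=0\}$. It was treated by Ballico, Huh, Malaspina and Pons-Llopis, who proved the following result over an algebraically closed field of characteristic zero; see \cite[Theorem 1.1]{BHMP}. Our purpose is to give a simpler proof, which works over any field.

\begin{theorem}\label{main}
If $\Ee$ is an aCM vector bundle of rank two on $X$, then $\Ee\cong\Oo_X(a)\oplus\Oo_X(b)$ for some $a,b\in\ZZ$.
\end{theorem}

The only earlier proof we know is that of \cite[Section 4]{BHMP}. It uses Castelnuovo-Mumford regularity and Serre duality to map $\Ee$ onto a twisted ideal sheaf, for which there are six possibilities. Four of them lead to a splitting, partly through a lifting lemma proved by induction on the rank. The other two are excluded by identifying $\Ee_{|H}$ with a member of a family of bundles given by the Cayley-Bacharach construction and computing its cohomology.

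We project $X$ onto $H$ instead. The direct image of $\Ee$ splits by Horrocks' theorem, and $w$ acts on it with square zero. A few lines of linear algebra show that $w$ kills a line bundle summand. This line bundle then splits off the kernel of $w$, which has rank two. So the kernel splits, and the splitting of $\Ee$ follows at once.

The linear algebra step can be iterated. Following \cite{BHMP}, we call a sheaf on $X$ \emph{layered} if it has a finite filtration whose successive quotients are twists of $\Oo_H$.

\begin{theorem}\label{layered}
Every aCM sheaf on $X$ is layered, and every aCM vector bundle of rank three on $X$ splits.
\end{theorem}

\noindent The rank cannot be raised further, since $X$ carries indecomposable aCM bundles of rank four by \cite[Proposition 4.13]{BHMP}. In rank three, only the case of Ulrich bundles is settled in \cite[Proposition 4.14]{BHMP}. The splitting passes to all quadrics of dimension at least five; see Corollary \ref{quadrics}. We also obtain quick proofs of \cite[Theorem 1.2]{BHMP} and of \cite[Theorem 1.4(2)]{BHMP} for indecomposable sheaves.

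\begin{theorem}\label{low}
Let $\Ee$ be an aCM sheaf on $X$. Below, $C\subset H$ denotes a curve of degree $d\ge1$ and $\Ii_C$ its ideal sheaf in $X$.
\begin{enumerate}
\item If $\Ee$ has rank one, then it is isomorphic to $\Oo_X(a)$, to $\Oo_H(a)\oplus\Oo_H(b)$, or to $\Ii_C(a)$.
\item If $\Ee$ is indecomposable of rank $3/2$, then for some $t\in\ZZ$ there is an exact sequence of one of the forms
\begin{itemize}
\item[(i)] $0\to\Ii_C(a)\to\Ee(t)\to\Oo_H\to0$ with $a\ge d$;
\item[(ii)] $0\to\Oo_H(b)\to\Ee(t)\to\Ii_C(d)\to0$ with $0\le b<d$.
\end{itemize}
\end{enumerate}
\end{theorem}

Theorem \ref{layered} contradicts the existence of non-layered aCM sheaves asserted in \cite[Theorem 1.4(1) and Proposition 7.6]{BHMP}. In Example \ref{ex} we write down a layering of the sheaf of rank $3/2$ proposed there. All references to \cite{BHMP} are to its arXiv version.

The ingredients of our proof have precedents. Regarding a Cohen-Macaulay module on a double cover as a free module with an endomorphism is a device used in \cite{Kn}. The anticommutation relations in Lemma \ref{key} are the totally degenerate case of the Clifford relations of \cite{BEH}. Modules with a square-zero endomorphism are the differential modules studied by Avramov, Buchweitz and Iyengar in \cite{ABI}, and layerings correspond to their free flags. The closest result we know is due to Boocher and DeVries \cite[Theorem 4.1]{BD}. By looking at generators of least degree, they construct a flag on any finitely generated free multigraded differential module whose differential has non-positive degree. Here the differential $w$ has degree one, and Lemma \ref{key} is the additional step that this requires.

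Section 2 fixes the notation and recalls Horrocks' theorem in the form we need. Section 3 proves Theorem \ref{main}, and nothing after it is needed for that theorem. Section 4 proves Theorem \ref{layered} and its consequence for quadrics, and Section 5 proves Theorem \ref{low}.

\section{Preliminaries}

Let $\kk$ be any field, and set
\[
P=\kk[x,y,z],\qquad \mm=(x,y,z)\subset P,\qquad R=P[w]/(w^2)=P\oplus Pw.
\]
Thus $X=\operatorname{Proj}R$ and $H=\operatorname{Proj}P$. The inclusion $P\subset R$ defines a finite morphism $\pi:X\to H$, which is the identity on topological spaces. It satisfies $\pi^*\Oo_H(1)=\Oo_X(1)$ and $\pi_*\Oo_X=\Oo_H\oplus w\,\Oo_H(-1)$. A vector bundle \emph{splits} if it is a direct sum of twists of the structure sheaf.

\begin{definition}
A coherent sheaf $\Ee$ with support $X$ is \emph{aCM} if it has positive depth at every closed point and $H^1(\Ee(t))=0$ for all $t\in\ZZ$. Its \emph{rank} is half the rank of $\pi_*\Ee$.
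\end{definition}

This agrees with the definitions in \cite[Section 2]{BHMP}. We write $H^i_*(\Ee)=\bigoplus_{t\in\ZZ}H^i(\Ee(t))$.

\begin{lemma}[Horrocks]\label{free}
If $\Ee$ is an aCM sheaf on $X$, then $M=H^0_*(\Ee)$ is a free $P$-module of finite rank. In particular, $\pi_*\Ee$ splits.
\end{lemma}

\begin{proof}
For a vector bundle this is Horrocks' theorem applied to $\pi_*\Ee$, and the usual proof covers the general case. Positive depth gives $M_t=0$ for $t\ll0$, so $M=H^0_*(\pi_*\Ee)$ is finitely generated over $P$. As for any module of twisted sections, $H^0_\mm(M)=H^1_\mm(M)=0$. Moreover $H^2_\mm(M)=H^1_*(\Ee)=0$. So $M$ has depth three, and it is free by the Auslander-Buchsbaum formula.
\end{proof}

Conversely, a non-zero graded $R$-module $M$ which is free of finite rank over $P$ defines an aCM sheaf on $X$. By Nakayama's lemma, every homogeneous element of $M\setminus\mm M$ belongs to a homogeneous $P$-basis of $M$.

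\section{aCM vector bundles of rank two}

\begin{lemma}\label{key}
Let $M\ne0$ be a graded $R$-module which is free of finite rank over $P$, and let $V$ be its non-zero component of least degree. Then there is a non-zero $v\in V$ such that $wv\notin\mm M$ or $wv=0$. In particular, $w$ kills a member of some homogeneous $P$-basis of $M$.
\end{lemma}

\begin{proof}
We may assume $wV\subset\mm M$. A $\kk$-basis of $V$ is part of a $P$-basis of $M$, so the lowest component of $\mm M$ is $xV\oplus yV\oplus zV$. Hence there are $A,B,C\in\operatorname{End}_\kk(V)$ with
\[
wv=xAv+yBv+zCv\qquad\text{for all }v\in V.
\]
Comparing the coefficients of the quadratic monomials in $w^2v=0$ gives
\[
A^2=B^2=C^2=0,\qquad AB=-BA,\quad AC=-CA,\quad BC=-CB.
\]
Start from any non-zero vector of $V$ and apply $A$, $B$, $C$ in turn, skipping an operator whenever it would give zero. After each step the vector is killed by the current operator, and by anticommutation it is still killed by the earlier ones. The final vector $v$ is non-zero and satisfies $wv=0$.

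For the last assertion take $wv$ if $wv\notin\mm M$, and take $v$ if $wv=0$.
\end{proof}

For a vector bundle $\Ee$ on $X$ we set
\[
\Ff=\pi_*\Ee,\qquad \Kk=\ker\big(w:\Ff\to\Ff(1)\big).
\]
The next lemma is a form of \cite[Lemma 4.5]{BHMP}. The projection $\pi$ makes its proof immediate.

\begin{lemma}\label{lift}
If $\Ee$ is a vector bundle of rank $r$ on $X$, then $\Kk$ is a vector bundle of rank $r$ on $H$, and there is an exact sequence
\begin{equation}\label{seq}
0\to\Kk\to\Ff\xrightarrow{\ w\ }\Kk(1)\to0.
\end{equation}
If $\Kk$ splits, then so does $\Ee$.
\end{lemma}

\begin{proof}
The first two assertions are local, and they are clear for $\Ee=\Oo_X^{\oplus r}$. If $\Kk$ splits, then $\operatorname{Ext}^1_H(\Kk(1),\Kk)=0$, because $H^1_*(\Oo_H)=0$. So $\Ff=\Gg\oplus\Kk$, where $w$ maps $\Gg(-1)$ isomorphically onto $\Kk$. This says that the natural map $\pi^*\Gg=\Gg\oplus w\,\Gg(-1)\to\Ee$ is an isomorphism. Since $\Gg\cong\Kk(1)$ splits, so does $\Ee$.
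\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{free} and \ref{key}, some direct summand $\Ll\cong\Oo_H(a)$ of $\Ff$ is contained in $\Kk$. The projection $\Ff\to\Ll$ restricts to a retraction $\Kk\to\Ll$, so $\Kk=\Ll\oplus\Ll'$. Since $\Kk$ is a vector bundle of rank two, $\Ll'$ is a line bundle on $H\cong\PP^2$. Thus $\Kk$ splits, and $\Ee$ splits by Lemma \ref{lift}.
\end{proof}

\begin{remark}
Lemma \ref{key} fails if $w$ is given degree two. The square-zero matrix
$\left(\begin{smallmatrix}xy&-y^2\\x^2&-xy\end{smallmatrix}\right)$
of \cite[Example 5.6]{ABI} has kernel generated by the vector $(y,x)$, which is not part of a basis.
\end{remark}

\section{Layered sheaves and bundles of rank three}

We now iterate Lemma \ref{key}, by an induction like the one in \cite[Theorem 4.1]{BD}. The way in which free summands are split off is standard; compare \cite[Proposition 4.1]{BE}.

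\begin{lemma}\label{flag}
Let $M$ be a graded $R$-module which is free of rank $N$ over $P$ and has no direct summand of the form $R(t)$. Then $M$ has a homogeneous $P$-basis $e_1,\dots,e_N$ such that
\[
\deg e_1\le\dots\le\deg e_N\qquad\text{and}\qquad we_j\in\sum_{i<j}Pe_i\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Assume $N>0$, take $v$ as in Lemma \ref{key}, and shift the grading so that $\deg v=0$. Suppose that $wv\notin\mm M$. Then there is a $P$-linear map $\lambda:M\to P$ of degree $-1$ with $\lambda(wv)=1$, and $\lambda(v)=0$ for degree reasons. The map
\[
M\to R,\qquad m\mapsto\lambda(wm)+w\lambda(m)
\]
is $R$-linear of degree zero and sends $v$ to $1$. So $R$ is a direct summand of $M$, a contradiction.

Hence $wv=0$, and we set $e_1=v$. The $R$-module $M/Pe_1$ is free of rank $N-1$ over $P$ and vanishes in negative degrees. It has no summand $R(t)$, because a surjection $M\to R(t)$ would split. By induction it has a basis of the required kind, which we lift to $e_2,\dots,e_N$.
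\end{proof}

Whenever we use such a basis we put $a_i=-\deg e_i$, so that $a_1\ge\dots\ge a_N$.

\begin{proof}[Proof of Theorem \ref{layered}]
The sequence $0\to\Oo_H(-1)\to\Oo_X\to\Oo_H\to0$ shows that each $\Oo_X(t)$ is layered. For the first assertion we may therefore assume that the aCM sheaf $\Ee$ has no summand $\Oo_X(t)$. Apply Lemma \ref{flag} to $H^0_*(\Ee)$. The $R$-submodules $Pe_1+\dots+Pe_j$ give a filtration of $\Ee$ with quotients $\Oo_H(a_j)$.

Now let $\Ee$ be an aCM vector bundle of rank three. By Theorem \ref{main} we may again assume that it has no summand $\Oo_X(t)$, so Lemma \ref{flag} gives $\Ff=\bigoplus_{i=1}^6\Oo_H(a_i)$. By \eqref{seq}, $\Kk$ is the image of $w:\Ff(-1)\to\Ff$, so it lies in the sum of the first five summands. The last projection therefore induces a split surjection $\Kk(1)\cong\Ff/\Kk\to\Oo_H(a_6)$, and we can write $\Kk=\Kk'\oplus\Oo_H(a_6-1)$. The first summand $\Oo_H(a_1)$ of $\Ff$ lies in $\Kk$, and in fact in $\Kk'$, since $a_1>a_6-1$. The first projection retracts $\Kk'$ onto it. As $\Kk'$ has rank two, it splits. Hence $\Kk$ splits, and Lemma \ref{lift} applies.
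\end{proof}

For bundles of rank two, the cases $n,c\ge3$ and $n\ge7$ of the following statement are \cite[Lemma 4.15 and Corollary 4.16]{BHMP}.

\begin{corollary}\label{quadrics}
Assume that $\kk$ is algebraically closed of characteristic different from two. Let $Q\subset\PP^{n+1}$ be a quadric hypersurface whose equation has corank $c$, with $n+c\ge5$. If $\Ee$ is a vector bundle of rank $r\le3$ on $Q$ with $H^i_*(\Ee)=0$ for $0<i<n$, then $\Ee$ splits.
\end{corollary}

\begin{proof}
Choose a non-isotropic vector $u$. The space $u^\perp$ has dimension $n+1$ and its radical has dimension $c$, so it contains a totally isotropic subspace of dimension $\lfloor(n+1+c)/2\rfloor\ge3$. Three independent vectors of that subspace, together with $u$, span a $\PP^3$ which meets $Q$ in a double plane $X$.

Let $\ell_1,\dots,\ell_{n-2}$ be linear equations of this $\PP^3$, and set $M=H^0_*(\Ee)$. The successive restriction sequences show that $\Ee_{|X}$ is aCM and that $H^0_*(\Ee_{|X})=M/(\ell_1,\dots,\ell_{n-2})M$. The bundle $\Ee_{|X}$ splits, by Lemma \ref{lift} for $r=1$ and by Theorems \ref{main} and \ref{layered} for $r=2,3$. By Nakayama's lemma $M$ is generated by $r$ homogeneous elements. They give a surjection $\bigoplus_{i=1}^r\Oo_Q(t_i)\to\Ee$ between vector bundles of the same rank, which must be an isomorphism.
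\end{proof}

\section{aCM sheaves of rank at most $3/2$}

By Lemma \ref{flag}, the aCM sheaves of rank $1/2$ are the twists of $\Oo_H$. The next two ranks can be read off in the same way.

\begin{proof}[Proof of Theorem \ref{low}]
(1) Assume that $\Ee$ is not a twist of $\Oo_X$. Lemma \ref{flag} gives a basis of $H^0_*(\Ee)$ with $we_1=0$ and $we_2=fe_1$, where $f\in P$ is a form of degree $a_1-a_2+1\ge1$. If $f=0$, then $\Ee\cong\Oo_H(a_1)\oplus\Oo_H(a_2)$. Otherwise $e_1\mapsto w$, $e_2\mapsto f$ identifies $H^0_*(\Ee)$ with a shift of the ideal $(w,f)=Pw\oplus Pf$ of $R$. So $\Ee\cong\Ii_C(a_1+1)$, where $C=\{w=f=0\}$.

(2) Twist $\Ee$ so that $a_3=0$ in Lemma \ref{flag}, and write
\[
we_1=0,\qquad we_2=fe_1,\qquad we_3=ge_1+he_2.
\]
If $f=g=0$, then $Pe_1$ is a direct summand over $R$, contrary to the hypothesis. If $f\ne0$, then by the computation in (1) the submodule $Pe_1+Pe_2$ defines $\Ii_C(a_1+1)$, with $d=a_1-a_2+1\le a_1+1$. The quotient is $\Oo_H$, so we get (i). If $f=0$ and $g\ne0$, then $Pe_2$ is an $R$-submodule defining $\Oo_H(a_2)$. By the same computation the quotient is $\Ii_C(d)$, where $C=\{w=g=0\}$ and $d=a_1+1>a_2\ge0$. This is (ii).
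\end{proof}

\begin{remark}
The decomposable aCM sheaves of rank $3/2$ are the direct sums of a twist of $\Oo_H$ and a sheaf from (1). They have to be set aside in \cite[Theorem 1.4(2)]{BHMP} as well. For instance, no twist of $\Oo_H^{\oplus2}\oplus\Oo_H(1)$ is an iterated extension of copies of $\Oo_H$. Nor does this sheaf have a twist of $\Ii_C$ as a subsheaf or quotient, since it is killed by $w$.
\end{remark}

\begin{example}\label{ex}
Let $M=Pe_1\oplus Pe_2\oplus Pe_3$, with all $e_i$ of degree zero and
\[
we_1=0,\qquad we_2=xe_1,\qquad we_3=ye_1.
\]
Let $\Ee$ be the associated aCM sheaf and let $p=\{x=y=w=0\}$. The map $e_1\mapsto w$, $e_2\mapsto x$, $e_3\mapsto y$ sends $M$ onto the ideal of $p$ in $R$. Its kernel is $P(ye_2-xe_3)$, which is killed by $w$. So there is an exact sequence
\[
0\to\Oo_H(-1)\to\Ee\to\Ii_p(1)\to0,
\]
which does not split because $\Ee$ is globally generated. Thus $\Ee$ is the sheaf $\Ee_p$ of \cite[Proposition 6.11]{BHMP}, which is stated in \cite[Theorem 1.4(1)]{BHMP} to be stable and non-layered. However, the submodules $Pe_1\subset Pe_1+Pe_2\subset M$ give a filtration of $\Ee$ whose three quotients are all $\Oo_H$. Hence $\Ee$ is layered, and it is not stable.

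The argument in \cite{BHMP} rests on the claim that every non-zero map $\Ee_p\to\Oo_X(1)$ has image $\Ii_q(1)$ for some point $q$. This fails for the map given by $e_2\mapsto w$ and $e_1,e_3\mapsto0$, whose image is $\Oo_H$.
\end{example}

\end{document}
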